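\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,fullpage}
\usepackage[authoryear]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Product Mismatch and Exclusion in One Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist offers products of increasing cost to buyers who privately know which product suits them. \citet{Tan} characterizes her optimal mechanism by showing that she serves an interval of types, solving her problem for every cutoff, and then optimizing over the cutoff. I give a shorter proof that bypasses these three steps. Once the multiplier on participation is extended to the excluded types, one pointwise maximization of virtual surplus determines both who is served and what he buys. When willingness to pay is correlated with need, the multiplier has one free parameter, which the intermediate value theorem supplies. The argument yields existence, uniqueness, and the full characterization, including crowding out of the basic product. It also covers buyers who differ only in horizontal need.
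\end{abstract}

\section{Introduction}

A firm with a simple and an elaborate version of a service cannot assume that every customer would choose the elaborate one at equal prices. Some customers need its features, and others find them a burden. The firm can save cost by moving a customer to a simpler version than he would like. Doing so also changes how attractive his contract is to everyone else.

\citet{Tan} shows that the resulting distortion can go either way. If all buyers value their ideal products equally, the seller excludes from the top and provides better fit than is efficient. If buyers with costlier ideals also value them more, she excludes from the bottom and provides worse fit. In the second case, which is his main result, utility may rise, fall to zero on an interval of served types, and rise again.

This nonmonotonicity is what makes the problem hard: the seller must decide whom to exclude without knowing whose participation constraint will bind. Tan first shows, by adding contracts to a menu with a gap, that the served types form an interval. He then solves the problem for each cutoff, in three regimes. Finally, he differentiates the value of that problem and proves it quasiconcave, regime by regime and across the junctions.

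This paper obtains the same characterization from one identity. Let $F$ be the type distribution and let $H$ be any other distribution on the same interval. Every incentive compatible mechanism, whichever types it excludes, satisfies
\begin{equation}\label{eq:intro}
\text{profit}=\underbrace{\int\psi\,dF}_{\text{virtual surplus}}-\underbrace{\int u\,dH}_{\ge0\text{ by participation}}.
\end{equation}
Here $u$ is buyer utility. The virtual surplus $\psi$ uses $(H-F)/f$ in place of the inverse hazard rate, and it is zero for an excluded type. A feasible mechanism is therefore optimal if it maximizes $\psi$ type by type, with exclusion among the options, and leaves no rent where $H$ has mass.

The point is that such an $H$ exists, even though exclusion is a discrete choice. In the correlated case there is a level of mismatch, $\eta$, at which utility is flat in type. Any type above $\eta$ can be given this mismatch. His virtual surplus then has no rent term, and it is positive whatever $H$ is. Below $\eta$, every downward mismatch leaves utility increasing, so virtual surplus rises with type as it does in vertical screening. Virtual surplus thus crosses zero exactly once for each candidate $H$, and the cutoff comes out of the pointwise maximization. It remains only to choose one parameter of $H$.

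Section \ref{sec:model} sets out the model and turns (\ref{eq:intro}) into a sufficient condition. Section \ref{sec:h} applies it to pure horizontal preferences (Tan's Proposition 1). Section \ref{sec:v} proves the main result and its corollary on the basic product (his Proposition 3 and Corollary 2). The proofs are in the appendix and rely on none of his lemmas. I do not revisit his comparative statics.

\paragraph{Related Literature.}
The model and the results are due to \citet{Tan}, and several ingredients of the proof are his as well. These are the shape of the multipliers on the served types, the flat-utility contract, and the convexity estimates that rule out upward mismatch in Section \ref{sec:h} and give crowding out in Section \ref{sec:v}. My contribution is to use one multiplier to bound profit over all inclusion sets at once. This removes the need for his interval lemmas (Lemmas 2 and 6), his ordering of thresholds (Lemma 8), his three separate verifications (Lemmas 9--11), and his analysis of profit as a function of the cutoff (Lemmas 5 and 12).

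Identity (\ref{eq:intro}) comes from the literature on countervailing incentives, which includes \citet{LS} and \citet{MR}. \citet{Jullien} represents the multiplier on participation as a distribution over types and also studies optimal exclusion. \citet{MS} give optimality conditions for such problems when the objective is discontinuous in the allocation. Excluding types with negative virtual surplus goes back to \citet{Mussa} and \citet{Myerson}, and the envelope step is a simple case of \citet{Milgrom}. The little that I need from this theory is proved in Lemma \ref{lem:verify}.

\section{Model}\label{sec:model}

Products are $y\in Y=[0,1]$, and product $y$ costs the seller $cy$, where $c\ge0$. The \emph{basic product} is $y=0$. A buyer wants at most one unit. His private type $\theta\in[0,1]$ has distribution $F$, and he values product $y$ at
\[
w(y,\theta):=v(\theta)-g(\theta-y),\qquad\text{where } g(d):=k\,m(|d|)\text{ and }k>0.
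\]
The function $v$ is constant in Section \ref{sec:h}, and $v(\theta)=\theta$ in Section \ref{sec:v}. The assumptions are those of \citet{Tan}.

\begin{assumption}\label{a:F}
The support of $F$ is $[0,1]$, its density $f$ is differentiable, and $F$ and $1-F$ are strictly log-concave.
\end{assumption}
\begin{assumption}\label{a:m}
The function $m$ is strictly increasing and strictly convex on $[0,\infty)$, has three derivatives on $(0,\infty)$, and satisfies $m(0)=m'(0)=0$.
\end{assumption}
\begin{assumption}\label{a:curv}
(a) $m$ and $m'$ are strictly log-concave on $(0,\infty)$. (b) $m''(0)>0$, and $0\le m'''/m''\le m''(0)/m'(1)$ on $(0,1]$.
\end{assumption}
\begin{assumption}\label{a:c}
$c<km'(1)$.
\end{assumption}

Thus $g$ is even, strictly convex, and continuously differentiable, and $g(d)<dg'(d)$ for $d>0$. Write $R:=F/f$ and $J:=(1-F)/f$. Log-concavity implies that $f>0$ on $(0,1)$ and $g''(d)>0$ for $d\ne0$. It also implies that $R$ and $g'/g''$ increase strictly and continuously from zero, and that $J$ decreases strictly and continuously to zero.\footnote{Let $p$ be increasing and strictly log-concave, with $p(0)=0$. Then $p'/p$ is nonnegative and strictly decreasing, hence positive. It is unbounded near $0$ because $\log p\to-\infty$. Apply this to $F(z)$, $1-F(1-z)$, and $g'(z)$. Endpoint values of ratios are understood as limits, so $R(1)$ and $J(0)$ may be infinite.}

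A mechanism consists of a measurable allocation rule $\alpha:[0,1]\to Y\cup\{\varnothing\}$ and transfers $t$. The option $\varnothing$ is exclusion, which has zero value, cost, and transfer. Utility is $u(\theta):=w(\alpha(\theta),\theta)-t(\theta)$. The seller maximizes expected transfers less costs, subject to incentive compatibility (IC) and individual rationality (IR), $u\ge0$. As in Tan's paper, the optimum is called \emph{unique} if all optimal mechanisms agree outside a null set of types.

\subsection{Benchmark: First-best Product Allocation}

Let $\delta^{FB}\in[0,1)$ solve $g'(\delta^{FB})=c$. The product that maximizes $w(y,\theta)-cy$ is $\alpha^{FB}(\theta)=\max\{\theta-\delta^{FB},0\}$.

\subsection{A Sufficient Condition for Optimality}

The rate at which the value of product $y$ changes with type is
\[
q(y,\theta):=v'(\theta)-g'(\theta-y),
\]
which is increasing in $y$ and decreasing in $\theta$. For a real number $r$, define the \emph{virtual surplus}
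\[
\psi(y,\theta;r):=w(y,\theta)-cy-r\,q(y,\theta).
\]
Set $q=\psi=0$ at $\varnothing$. Call a function $\rho$ a \emph{weight} if $F+\rho f$ coincides on $(0,1)$ with the distribution function $H$ of a probability measure on $[0,1]$. For example, $\rho=J$ is a weight, and its $H$ puts all mass on type $0$.

\begin{lem}\label{lem:verify}
Let $\rho$ be a weight with distribution $H$, let $\alpha$ be an allocation rule, and let $u(\theta)=u(0)+\int_0^\theta q(\alpha(s),s)\,ds$. Suppose that:
\begin{enumerate}
\item[(a)] for almost every $\theta$, $\alpha(\theta)$ is the only maximizer of $\psi(\cdot,\theta;\rho(\theta))$ on $Y\cup\{\varnothing\}$;
\item[(b)] $u\ge0$, $u$ vanishes at excluded types, and $\int u\,dH=0$;
\item[(c)] $\alpha$ is nondecreasing on the served types, and $(s-x)\,q(\alpha(x),s)\le0$ whenever $x$ is served and $s$ is excluded.
\end{enumerate}
Then $\alpha$, with transfers $t(\theta)=w(\alpha(\theta),\theta)-u(\theta)$, is the unique optimal mechanism.
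\end{lem}

Conditions (a) and (b) optimize the two terms of (\ref{eq:intro}), and (c) gives IC. The conditions concern only the candidate. Competing mechanisms may exclude any measurable set of types.

\section{Pure Horizontal Preferences}\label{sec:h}

Let $v\equiv v_0\in(0,1)$ and $c>0$. Low types earn the rent here, so the natural weight is $-R$. A large $R$ would call for products above the buyer's ideal, and I cap it just before that happens:
\[
\sigma(\theta):=\min\{R(\theta),\bar\sigma\},\qquad \bar\sigma:=c/g''(0).
\]
Let $\theta^*$ solve $R(\theta^*)=\bar\sigma$, with $\theta^*=\infty$ if there is no solution. Let $e(\theta)\in[0,\delta^{FB}]$ solve $g'(e)+\sigma(\theta)g''(e)=c$, and define\footnote{Tan defines $\alpha^h$ and $\Psi^h$ by maximizing $\psi(y,\theta;-R(\theta))$ over $y\in[0,\theta]$. The definitions agree. The weights differ only above $\theta^*$, where $\alpha^h(\theta)=\theta$, and replacing $\sigma$ by $R$ there lowers $\psi$ at every $y<\theta$ without changing it at $y=\theta$.}
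\[
\delta^h(\theta):=\min\{\theta,e(\theta)\},\qquad \alpha^h(\theta):=\theta-\delta^h(\theta),\qquad \Psi^h(\theta):=\psi(\alpha^h(\theta),\theta;-\sigma(\theta)).
\]

\begin{prop}\label{prop:h}
Let $v\equiv v_0$ and $c>0$. There is a unique optimal mechanism.
\begin{itemize}
\item It serves $[0,\tau^h]$. If $\Psi^h(1)\ge0$, which holds when $v_0\ge c$, then $\tau^h=1$. Otherwise $\tau^h\in(0,1)$ is the only zero of $\Psi^h$.
\item Served types receive $\alpha^h$. For some $\beta^h\in(0,\min\{1,\theta^*\})$, this product is $0$ for $\theta\le\beta^h$, lies strictly between $\alpha^{FB}(\theta)$ and $\theta$ for $\beta^h<\theta<\theta^*$, and is $\theta$ for $\theta\ge\theta^*$. Above $\beta^h$, mismatch $\delta^h$ is nonincreasing, and strictly decreasing below $\theta^*$.
\item Their utility is $u(\theta)=\int_\theta^{\tau^h}g'(\delta^h(s))\,ds$, which is nonincreasing, and strictly decreasing below $\theta^*$. Their transfer $v_0-g(\delta^h(\theta))-u(\theta)$ equals $v_0$ if $\theta\ge\theta^*$ and is smaller otherwise.
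\end{itemize}
\end{prop}

\section{Correlated Willingness to Pay and Product Fit}\label{sec:v}

Now let $v(\theta)=\theta$ and $c<1$. In terms of the mismatch $d=\theta-y$, virtual surplus is
\begin{equation}\label{eq:psi}
\psi(\theta-d,\theta;r)=(1-c)\theta+cd-g(d)-r\,[1-g'(d)].
\end{equation}
Its first-order condition in $d$ is $G(d)=r$, where
\[
G(d):=\frac{g'(d)-c}{g''(d)}=\Big(1-\frac{c}{g'(d)}\Big)\frac{g'(d)}{g''(d)}.
\]
The product form shows that $G$ is negative on $(0,\delta^{FB})$ and increases strictly and continuously from zero on $[\delta^{FB},1]$. Let $D$ be its inverse on the latter interval, extended by $D(r)=1$ for $r>G(1)$. Then $D$ is continuous and nondecreasing, $D(0)=\delta^{FB}$, and $D(r)>\delta^{FB}$ for $r>0$.

Two thresholds organize the solution:
\[
\eta:=\max\{d\in[0,1]:g'(d)\le1\},\qquad \gamma:=\min\{\theta\in[0,1]:J(\theta)\le G(\eta)\}.
\]
Since $\eta>\delta^{FB}$, we have $G(\eta)>0$ and $\gamma<1$. If $\eta<\gamma$, both thresholds are interior, so $g'(\eta)=1$ and $J(\gamma)=G(\eta)$.\footnote{Tan defines the thresholds by these two equations. Parameters for which they have no solution in $[0,1]$ fall under the case $\eta\ge\gamma$.} In that case mismatch $\eta$ keeps utility flat, and the constant weight $J(\gamma)$ makes that mismatch optimal.

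\subsection{A Family of Weights}

Call $\phi$ \emph{admissible} if $\min\{\eta,\gamma\}\le\phi\le\gamma$. Put $L(\theta):=1-F(\theta)-f(\theta)J(\gamma)$, and define
\[
\rho_\phi:=\frac{1-F-\Lambda_\phi}{f},\qquad
\Lambda_\phi(\theta):=\begin{cases}L(\max\{\theta,\phi\})&\text{if }\theta\le\gamma,\\ 0&\text{if }\theta>\gamma.\end{cases}
\]
Thus $\rho_\phi$ is constant at $J(\gamma)$ on $[\phi,\gamma]$, the interval where IR is meant to bind. The choice $\phi=\gamma$ gives the usual weight $J$, and it is the only choice when $\eta\ge\gamma$. The associated mismatch, product, and virtual surplus are
\[
\delta_\phi(\theta):=\min\{\theta,D(\rho_\phi(\theta))\},\qquad a_\phi(\theta):=\theta-\delta_\phi(\theta),\qquad V_\phi(\theta):=\psi(a_\phi(\theta),\theta;\rho_\phi(\theta)).
\]

\begin{lem}\label{lem:family}
Let $\phi$ be admissible.
\begin{enumerate}
\item[(i)] $\rho_\phi$ is a weight. Its distribution puts mass $L(\phi)$ on $[\phi,\gamma]$ and the rest on type $0$. Moreover, $\rho_\phi$ is continuous and nonincreasing, and it vanishes only at $\theta=1$.
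\item[(ii)] For $\theta>0$, $a_\phi(\theta)$ is the only maximizer of $\psi(\cdot,\theta;\rho_\phi(\theta))$ on $Y$. It is nondecreasing in $\theta$.
\item[(iii)] The slope $1-g'(\delta_\phi(\theta))$ is positive if $\theta<\eta$ or $\theta>\gamma$. When $\eta<\gamma$, it is negative on $(\eta,\phi)$ and zero on $[\phi,\gamma]$.
\item[(iv)] $V_\phi$ has exactly one zero $T(\phi)$, which lies in $(0,\eta)$. It is negative below this zero and positive above it.
\end{enumerate}
\end{lem}

Part (iv) says that each weight selects its own cutoff. Part (iii) says that, starting from a cutoff $\tau<\eta$, IR needs checking only at the type $\max\{\eta,\phi\}$, above which utility never falls. His utility is
\[
U(\phi;\tau):=\int_\tau^{\max\{\eta,\phi\}}[1-g'(\delta_\phi(s))]\,ds.
\]
Condition (b) of Lemma \ref{lem:verify} therefore reduces to
\begin{equation}\label{eq:cs}
U(\phi;\tau)\ge0,\qquad\text{with equality if }\phi<\gamma.
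\end{equation}

\begin{lem}\label{lem:phi}
For each $\tau\in[0,\eta)$, exactly one admissible $\phi$ satisfies (\ref{eq:cs}). If $\eta<\gamma$, this $\phi$ exceeds $\eta$.
\end{lem}

\subsection{Optimal Mechanism}

For $\tau<\eta$, let $\phi^\tau$ be the value in Lemma \ref{lem:phi}. For $\tau\ge\eta$, let $\phi^\tau:=\min\{\tau,\gamma\}$. Define
\[
\alpha^\tau:=a_{\phi^\tau},\qquad \Psi^v(\tau):=V_{\phi^\tau}(\tau).
\]
These are the allocation and the marginal virtual surplus that appear in Tan's Proposition 3.\footnote{In his notation, $L=L^0$ and $\Lambda_\phi=L(\cdot;\phi)$. The rule $a_\phi$ is his $a(\cdot;\phi)$ below $\phi$, his $a^0$ on $[\phi,\gamma]$, and his $a^R$ above $\gamma$; also $a_\gamma=a^R$. For $\tau>0$, his Lemmas 9, 10, and 11 are the cases $\phi^\tau=\gamma$, $\phi^\tau=\tau<\gamma$, and $\tau<\eta<\phi^\tau<\gamma$. At $\tau=0$, $\Psi^v$ is negative whichever $\phi$ is used.}

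\begin{prop}\label{prop:v}
Let $v(\theta)=\theta$ and $c<1$. There is a unique optimal mechanism.
\begin{itemize}
\item It serves $[\tau^v,1]$, where $\tau^v$ is the only zero of $\Psi^v$ on $[0,1]$, and $0<\tau^v<\eta\le1$.
\item A served type receives $\alpha(\theta)=\alpha^{\tau^v}(\theta)$. His utility and transfer are
\[
u(\theta)=\int_{\tau^v}^\theta[1-g'(s-\alpha(s))]\,ds,\qquad t(\theta)=\theta-g(\theta-\alpha(\theta))-u(\theta).
\]
\item If $\eta\ge\gamma$, utility is strictly increasing on $[\tau^v,1]$. If $\eta<\gamma$, it is nonmonotone: it rises on $[\tau^v,\eta]$, falls on $[\eta,\phi^{\tau^v}]$, is constant on $[\phi^{\tau^v},\gamma]$, and rises on $[\gamma,1]$.
\item Every served type has $\alpha(\theta)\le\alpha^{FB}(\theta)$. The inequality is strict exactly when $\theta<1$ and $\alpha^{FB}(\theta)>0$.
\end{itemize}
\end{prop}

The proof looks for a weight whose own cutoff satisfies (\ref{eq:cs}). At the smallest admissible $\phi$, utility never falls, so IR is slack. Raise $\phi$ until either IR binds or $\phi$ reaches $\gamma$. Lemma \ref{lem:verify} then applies.

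\begin{cor}\label{cor:basic}
The optimal mechanism sells the basic product to an interval of types, of positive length, whose first-best product is not basic.
\end{cor}

\begin{rem}
Proposition \ref{prop:v} does not use Assumption \ref{a:curv}(b). The corollary uses only its implication $m'''\ge0$, which cannot simply be dropped. Take $F$ uniform, $c=0$, and $g(d)=|d|^{3/2}/2$. Then $\gamma=0$, and $a_\gamma(\theta)=0$ only for $\theta\le1/3$. But $V_\gamma(1/3)=3^{-3/2}-1/3<0$, so all these types are excluded.
\end{rem}

\section{Conclusion}

With product mismatch, no product can stand in for exclusion, and served types may have binding participation constraints. Both features can be handled by one virtual surplus, provided its weight is defined on the whole type space. The interval form of the inclusion set then follows from a sign change, and profit never has to be studied as a function of the cutoff.

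Lemma \ref{lem:verify} uses no hazard-rate condition. Those conditions enter in constructing the weight and in making the pointwise solution monotone. A natural next question is whether the same approach can be combined with ironing when they fail.

\begin{thebibliography}{99}
\bibitem[Jullien(2000)]{Jullien} Jullien, B. (2000). Participation constraints in adverse selection models. \emph{Journal of Economic Theory} 93, 1--47.
\bibitem[Lewis and Sappington(1989)]{LS} Lewis, T. R., and D. E. M. Sappington (1989). Countervailing incentives in agency problems. \emph{Journal of Economic Theory} 49, 294--313.
\bibitem[Maggi and Rodr\'iguez-Clare(1995)]{MR} Maggi, G., and A. Rodr\'iguez-Clare (1995). On countervailing incentives. \emph{Journal of Economic Theory} 66, 238--263.
\bibitem[Martimort and Stole(2022)]{MS} Martimort, D., and L. A. Stole (2022). Participation constraints in discontinuous adverse selection models. \emph{Theoretical Economics} 17, 1145--1181.
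\bibitem[Milgrom and Segal(2002)]{Milgrom} Milgrom, P., and I. Segal (2002). Envelope theorems for arbitrary choice sets. \emph{Econometrica} 70, 583--601.
\bibitem[Mussa and Rosen(1978)]{Mussa} Mussa, M., and S. Rosen (1978). Monopoly and product quality. \emph{Journal of Economic Theory} 18, 301--317.
\bibitem[Myerson(1981)]{Myerson} Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\bibitem[Tan(2026)]{Tan} Tan, T. Y. (2026). Screening with product mismatch. arXiv:2607.21765.
\end{thebibliography}

\appendix
\section{Proofs for Main Results}

\subsection{Proof of Lemma \ref{lem:verify}}
\begin{proof}
\emph{Feasibility.} Condition (b) gives IR, so no type gains by reporting an excluded type. If $\theta$ reports a served type $x$, he loses
\[
\int_x^\theta[q(\alpha(s),s)-q(\alpha(x),s)]\,ds.
\]
By (c), the integrand is nonnegative for $s>x$ and nonpositive for $s<x$, whether $s$ is served or excluded. Hence IC holds.

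\emph{Optimality.} Take any IC and IR mechanism $(\tilde\alpha,\tilde t)$. Its utility $\tilde u$ is the upper envelope of the functions $w(\tilde\alpha(x),\cdot)-\tilde t(x)$. Their slopes are uniformly bounded, so $\tilde u$ is Lipschitz. The function with $x=\theta$ touches $\tilde u$ from below at $\theta$, so $\tilde u'(\theta)=q(\tilde\alpha(\theta),\theta)$ almost everywhere.

By Fubini's theorem, $\int\tilde u\,dH=\tilde u(1)-\int_0^1\tilde u'H\,d\theta$, and likewise for $F$. Since $H-F=\rho f$, subtraction gives
\[
\int\tilde u\,dF=\int\tilde u'\rho\,dF+\int\tilde u\,dH.
\]
Profit is expected surplus less $\int\tilde u\,dF$, so it equals
\begin{equation}\label{eq:id}
\int\psi(\tilde\alpha(\theta),\theta;\rho(\theta))\,dF-\int\tilde u\,dH.
\end{equation}
By (a), the candidate maximizes the first integral. The second is nonnegative by IR, and it is zero for the candidate by (b). So the candidate is optimal. Any other optimum has $\tilde\alpha=\alpha$ almost everywhere and $\int\tilde u\,dH=0$. The first fact makes $\tilde u-u$ constant, and the second makes the constant zero.
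\end{proof}

\subsection{Proof of Proposition \ref{prop:h}}
\begin{proof}
\emph{Step 1: The best product.} With $d=\theta-y$,
\begin{equation}\label{eq:psih}
\psi(y,\theta;-\sigma)=v_0-cy-g(d)-\sigma g'(d).
\end{equation}
At fixed $\theta$, the derivative in $d$ is $c-g'(d)-\sigma g''(d)$. On $[0,1]$ it is strictly decreasing, because $g'''\ge0$. It is nonnegative at $0$ and nonpositive at $\delta^{FB}$. So $e(\theta)$ is well defined, and it is a continuous, strictly decreasing function of $\sigma(\theta)$. It equals $\delta^{FB}$ at $\theta=0$ and vanishes exactly when $\theta\ge\theta^*$.

For $z\in(0,1]$, integrating Assumption \ref{a:curv}(b) gives $g''(z)\le g''(0)[1+g'(z)/g'(1)]$. Hence $\sigma g''(z)\le c+c\,g'(z)/g'(1)<c+g'(z)$, so the derivative is positive at $d=-z$. Thus $\alpha^h(\theta)$ is the only best product in $Y$, and $\alpha^h$ is nondecreasing.

\emph{Step 2: The cutoff.} $\Psi^h(\theta)$ is the maximum of (\ref{eq:psih}) over $y,d\ge0$ with $y+d=\theta$. A lower type has a weakly lower $\sigma$, and $y$ and $d$ can both be weakly reduced, one of them strictly, to sum to that type. So $\Psi^h$ is strictly decreasing. It is continuous, with $\Psi^h(0)=v_0>0$ and $\Psi^h(1)\ge v_0-c$. Serving $[0,\tau^h]$ with $\alpha^h$ therefore satisfies condition (a) of Lemma \ref{lem:verify} for $\rho=-\sigma$.

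\emph{Step 3: Verification.} The function $F-\sigma f=F\cdot\max\{1-\bar\sigma/R,0\}$ is continuous and nondecreasing on $(0,1)$, with values in $[0,1]$. So $-\sigma$ is a weight, and its distribution is carried by type $1$ and the types $\theta\ge\theta^*$. The stated $u$, extended by zero above $\tau^h$, is nonnegative and vanishes at those types. This is (b). If $x$ is served and $s$ is excluded, then $s>x\ge\alpha^h(x)$, so $q(\alpha^h(x),s)<0$. This is (c), and Lemma \ref{lem:verify} applies.

Let $\beta^h$ be the unique fixed point of $e$. It lies in $(0,\delta^{FB})$, and it is below $\theta^*$ because $e(\beta^h)>0$. Then $\delta^h(\theta)=\theta$ up to $\beta^h$, and $\delta^h(\theta)=e(\theta)<\min\{\theta,\delta^{FB}\}$ above it. This gives the claims about the allocation. The claims about $u$ and $t$ follow because $\delta^h(\theta)>0$ exactly when $0<\theta<\theta^*$, and $u(0)>0$.
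\end{proof}

\subsection{Proof of Lemma \ref{lem:family}}
\begin{proof}
(i) On $(0,\gamma]$, $L=(1-F)(1-J(\gamma)/J)$ is a product of two decreasing factors with values in $[0,1]$, and $L(\gamma)=0$. So $F+\rho_\phi f=1-\Lambda_\phi$ is a distribution function of the stated form. On $(0,\phi]$,
\[
\rho_\phi=J\cdot\Big[1-\frac{L(\phi)}{1-F}\Big].
\]
The bracket is nonincreasing and ends at $J(\gamma)/J(\phi)>0$. Thus $\rho_\phi$ decreases strictly to $J(\gamma)$ on $(0,\phi]$, stays there on $[\phi,\gamma]$, and equals $J$ afterwards.

(ii) Let $r\ge0$. For $d\ne0$, the derivative of (\ref{eq:psi}) in $d$ is $c-g'(d)+rg''(d)$. This is positive for $d<0$, and it equals $g''(d)[r-G(d)]$ for $d>0$. So on $[-1,1]$, (\ref{eq:psi}) increases strictly up to $D(r)$ and decreases strictly afterwards. Its only maximizer on the feasible set $[\theta-1,\theta]$ is $\min\{\theta,D(r)\}$. By (i), $a_\phi(\theta)=\max\{\theta-D(\rho_\phi(\theta)),0\}$ is nondecreasing.

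(iii) If $\theta<\eta$, then $\delta_\phi(\theta)\le\theta<\eta$. If $\theta>\gamma$, then $\rho_\phi(\theta)<G(\eta)$, so again $\delta_\phi(\theta)<\eta$. In both cases the slope is positive. Now let $\eta<\gamma$, so that $g'(\eta)=1$ and $J(\gamma)=G(\eta)$. On $(\eta,\phi)$, both $\theta$ and $D(\rho_\phi(\theta))$ exceed $\eta$. On $[\phi,\gamma]$, $D(\rho_\phi(\theta))=\eta\le\theta$.

(iv) By (ii), $V_\phi$ is continuous on $(0,1]$ and
\[
V_\phi(\theta)=\max_{0\le d\le\theta}\big\{(1-c)\theta+cd-g(d)-\rho_\phi(\theta)[1-g'(d)]\big\}.
\]
On $(0,\eta]$ the square bracket is nonnegative. Raising $\theta$ there strictly raises the maximand and enlarges the feasible set, so $V_\phi$ is strictly increasing. Near zero, $V_\phi(\theta)\le\theta-\rho_\phi(\theta)[1-g'(\theta)]<0$.

For $\theta\ge\eta$, choose $d=\eta$. The last term vanishes, because either $g'(\eta)=1$, or $\theta=\eta=1$ and $\rho_\phi(1)=0$. Hence
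\[
V_\phi(\theta)\ge(1-c)(\theta-\eta)+\eta-g(\eta)>0,
\]
since $g(\eta)<\eta g'(\eta)\le\eta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:phi}}
\begin{proof}
$U$ is continuous in $(\phi,\tau)$ by bounded convergence. By Lemma \ref{lem:family}(iii), it is positive at the smallest admissible $\phi$. Raising $\phi$ weakly raises $\rho_\phi$, so it weakly lowers the integrand. It also extends the integral over types where the integrand is negative. Thus $U(\cdot;\tau)$ is strictly decreasing. The only solution of (\ref{eq:cs}) is $\gamma$ if $U(\gamma;\tau)\ge0$, and otherwise it is the zero of $U(\cdot;\tau)$ in $(\eta,\gamma)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:v}}
\begin{proof}
\emph{Step 1: $\Psi^v$ has a zero.} For each $\theta>0$, $V_\phi(\theta)$ is continuous in $\phi$. Since $V_\phi$ changes sign strictly at $T(\phi)$, the function $T$ is continuous. So $U(\phi;T(\phi))$ is continuous in $\phi$, and it is positive at the smallest admissible $\phi$. Either it is nonnegative at $\gamma$, or it has a zero by the intermediate value theorem. In both cases some $\phi$ satisfies (\ref{eq:cs}) with $\tau=T(\phi)$. Then $\phi=\phi^\tau$ and $\Psi^v(\tau)=0$.

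\emph{Step 2: Any zero gives the optimum.} Let $\Psi^v(\tau)=0$ and $\phi=\phi^\tau$. By Lemma \ref{lem:family}(iv), $\tau=T(\phi)\in(0,\eta)$, so (\ref{eq:cs}) holds. Serve $[\tau,1]$ with $a_\phi$, and set $u(0)=0$. I check the conditions of Lemma \ref{lem:verify} for the weight $\rho_\phi$.

Condition (a) follows from Lemma \ref{lem:family}(ii) and (iv).

For (b), $u$ is zero up to $\tau$, and above $\tau$ it has the shape stated in the proposition, by Lemma \ref{lem:family}(iii) and Lemma \ref{lem:phi}. Its only possible fall ends at $U(\phi;\tau)\ge0$, so $u\ge0$. By Lemma \ref{lem:family}(i) and (\ref{eq:cs}), $\int u\,dH=L(\phi)U(\phi;\tau)=0$.

For (c), $a_\phi$ is nondecreasing, and $s<\tau\le x$ implies $q(a_\phi(x),s)\ge q(a_\phi(\tau),\tau)\ge0$.

This mechanism is therefore the unique optimum. Two distinct zeros of $\Psi^v$ would give optima that differ on an interval of types, so there is only one zero.

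\emph{Step 3: Comparison with the first best.} We have $D(\rho_\phi(\theta))\ge\delta^{FB}$, with equality only at $\theta=1$. Hence $\max\{\theta-D(\rho_\phi(\theta)),0\}\le\max\{\theta-\delta^{FB},0\}$, strictly if and only if $\delta^{FB}<\theta<1$.
\end{proof}

\begin{rem}
Although it is not needed above, the same check solves the problem for any imposed cutoff $\tau<1$. The verification of (b) and (c) for $\alpha^\tau$ is unchanged if $\tau<\eta$. If $\tau\ge\eta$, it is immediate, since the slope is nonnegative on $[\tau,1]$ and zero on $[\tau,\gamma]$. By (\ref{eq:id}) and Lemma \ref{lem:family}(ii), $\alpha^\tau$ is then uniquely optimal among mechanisms that serve exactly $[\tau,1]$.
\end{rem}

\subsection{Proof of Corollary \ref{cor:basic}}
\begin{proof}
Write $\tau=\tau^v$ and $\rho=\rho_{\phi^\tau}$. The basic product is available to the cutoff type, so
\[
0=\Psi^v(\tau)\ge\tau-g(\tau)-\rho(\tau)[1-g'(\tau)]>[\tau-\rho(\tau)][1-g'(\tau)].
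\]
Since $g'(\tau)<1$, this gives $\rho(\tau)>\tau$. Since $g'''\ge0$, we also have $\tau\ge g'(\tau)/g''(\tau)\ge G(\tau)$. Therefore $D(\rho(\tau))>\tau$, whereas $D(\rho(1))=\delta^{FB}<1$.

The continuous nonincreasing function $D\circ\rho$ thus has a fixed point $\beta\in(\tau,1)$, and $\beta>\delta^{FB}$ because $\rho(\beta)>0$. Every type in $(\max\{\tau,\delta^{FB}\},\beta]$ is served, receives $y=0$, and has $\alpha^{FB}(\theta)>0$.
\end{proof}

\end{document}
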